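\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\gd}{\delta}
\newcommand{\gep}{\varepsilon}
\newcommand{\go}{\omega}

\title[A short proof of the non-averaging regime]
{A short proof of the non-averaging regime for self-avoiding walk on high-dimensional percolation clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lacoin showed that, for bond percolation on $\bbZ^d$ with $d$ large and $p$ slightly above $p_c$, the number of open self-avoiding paths of length $N$ from the origin is exponentially smaller than its mean. We give a short proof of this theorem, for the same range of $p$. Like the original proof, it reroutes a path around open squares. It replaces the explicit selection of these squares by a single union bound, and obtains all the geometric information it needs on the self-avoiding walk from one weighted count.
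\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the growth rate of the number of self-avoiding paths on the infinite cluster of supercritical percolation. The quenched growth rate is at most the annealed one, and a strict inequality is understood as a sign that the walk localizes. Le Doussal and Machta \cite{LDM} predicted that in low dimension any amount of dilution changes the behavior of the walk, and that in high dimension there is a transition from weak to strong disorder as the dilution increases.

\medskip

Lacoin proved that the quenched growth rate is non-random, and that in the plane it is always below the annealed one \cite{Lplane} (see \cite{CS} for related results on random conductances). Building on his work on oriented percolation \cite{Lor}, he then proved in \cite{Lhigh} that the two rates also differ in high dimension, close to the percolation threshold. We know of no other proof of this last result, and our purpose is to give a simpler one.

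\subsection{Model and result}

Write $x\sim y$ when $x$ and $y$ are neighbors in $\bbZ^d$, and set
\[
q:=2d-1.
\]
Let $\cS_N$ be the set of self-avoiding paths $S=(S_0,\dots,S_N)$ with $S_0=0$, let $\pi_N$ be the uniform law on $\cS_N$, and let $\mu_d:=\lim_N|\cS_N|^{1/N}\le q$ be the connective constant. Under $\bbP$, the edges of the configuration $\go$ are open independently with probability $p$. Let $Z_N$ be the number of paths of $\cS_N$ whose edges are all open. Since $\bbE[Z_N]=p^N|\cS_N|$, the percolation threshold satisfies
\begin{equation}\label{trivial}
p_c\ge 1/\mu_d\ge 1/q.
\end{equation}

For $p>p_c$, on the event that the origin belongs to the infinite cluster, $\limsup_N Z_N^{1/N}$ is almost surely equal to a constant $\mu_d(p)\le p\mu_d$. The ratio $\mu_d(p)/(p\mu_d)$ is non-decreasing in $p$, so there is a threshold $p_c^{(2)}\in[p_c,1]$ below which it is smaller than one and above which it equals one. These facts are proved in \cite{Lplane}, and we use them only to define $\mu_d(p)$ and $p_c^{(2)}$.

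\begin{theorem}[Lacoin \cite{Lhigh}]\label{main}
Let $\gep>0$. For all sufficiently large $d$, we have $\mu_d(p)<p\mu_d$ whenever
\begin{equation}\label{range}
p_c<p\le \frac1{2d}+\frac1{(2d)^2}+\frac{2+3\log 2-\gep}{(2d)^3}.
\end{equation}
In particular, $p_c^{(2)}>p_c$ for all sufficiently large $d$.
\end{theorem}

We rely on three classical results, all of which are also used in \cite{Lhigh}. The first two are the expansions of Kesten \cite{Kes} and of Hara and Slade \cite{HS},
\begin{align}
\mu_d&=2d-1-\frac1{2d}+O(d^{-2}),\label{kesten}\\
p_c&=\frac1{2d}+\frac1{(2d)^2}+\frac72\,\frac1{(2d)^3}+O(d^{-4}).\label{haraslade}
\end{align}
The latter serves only for the last sentence of the theorem. The third is McDiarmid's inequality \cite{McD}: if $f$ is a function of at most $n$ independent variables, and altering any one of them changes $f$ by at most $1$, then
\begin{equation}\label{mcd}
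\bbP\big[f\le \bbE[f]-x\big]\le e^{-2x^2/n}\qquad\text{for all }x>0.
\end{equation}

\subsection{Ideas of the proof and comparison with earlier work}

The mechanism is the one found in \cite{Lhigh}. Fix an open path, called the spine. If it runs along one, two or three sides of an open square, it can be rerouted along the remaining sides. When $p\approx 1/q$, each of the three cases typically occurs about $N/q^2$ times, which produces about $2^{3N/q^2}$ open paths. This is incompatible with the first moment bound if $\log(p\mu_d)$ is below $(3\log 2)/q^2$. We also keep from \cite{Lhigh} the plan of treating the spine and its environment separately, with McDiarmid's inequality for the latter. Our two first moment bounds in Section \ref{sec:reduction} are a direct form of the size-biasing argument used there.

\medskip

Most of the work in \cite{Lhigh} goes into making the reroutings compatible with each other. Three families of squares are selected by separate rules. These rules require that most points of the spine be at distance more than two from its non-adjacent parts. That property is obtained by comparison with walks having no loops of length two or four, which are in turn compared with a Markov chain. Two changes allow us to dispense with all this.

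\medskip

First, we select no squares, and consider instead the size of a \emph{largest} disjoint family. This quantity is automatically Lipschitz, a device that goes back to Bollob\'as \cite{Bol}. We bound its mean by counting the open squares that touch no other one (a similar conditional union bound appears in \cite{Lor}). The point is that this union bound holds for \emph{every} spine, however folded, so no information at distance two is needed.

\medskip

Second, what remains to be known about the spine is one linear inequality between its numbers of U-turns, straight steps and nearest-neighbor contacts. We obtain it in one step, from a weighted version of the growth procedure of Rosenbluth and Rosenbluth \cite{RR}. The observation that a contact deprives the walk of a possible step is also used in \cite{Lhigh}.

\section{Reducing Theorem \ref{main} to a count of squares}\label{sec:reduction}

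\subsection{Switches}

A \emph{square} is a cycle of length four in $\bbZ^d$. Each edge lies in $2d-2$ squares, and each two-step path lies in at most one.

Let $S\in\cS_N$ and $k\in\{1,2,3\}$. A square $Q$ is a \emph{switch of order $k$} for $S$ if the vertices of $S$ that lie in $Q$ are exactly $S_i,\dots,S_{i+k}$, for some $i$. Such a square consists of this piece of $S$ and of a second path from $S_i$ to $S_{i+k}$, its \emph{bridge}. The bridge has $4-k$ edges, none of which belongs to $S$, and it meets $S$ only at its endpoints. A switch is \emph{active} if its bridge is open. Set
\[
M(S,\go):=\text{the maximal number of pairwise vertex-disjoint active switches for }S.
\]
For fixed $S$, this variable is independent of the event that $S$ is open.

\begin{lemma}\label{reroute}
If some open path $S\in\cS_N$ satisfies $M(S,\go)\ge m$, then $\sum_{n\le N+2m}Z_n\ge 2^m$.
\end{lemma}

\begin{proof}
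Take $m$ vertex-disjoint active switches. For any subset of them, replace the corresponding pieces of $S$ by the bridges. The pieces are disjoint, and the added vertices are distinct and lie outside $S$. The result is therefore an open self-avoiding path from the origin, of length at most $N+2m$. Its edges show which bridges were used, so the $2^m$ subsets give different paths.
\end{proof}

\subsection{A lower bound on the number of disjoint switches}

The next estimate is proved in Sections \ref{sec:strategy}--\ref{sec:spine}.

\begin{proposition}\label{key}
Let $\gd\in(0,1/30]$. For all sufficiently large $d$ there is $c=c(\gd,d)>0$ such that, for $p\in[1/q,1/d]$ and $N$ large,
\[
\pi_N\otimes\bbP\left[M(S,\go)<(3-6\gd)\frac N{q^2}\right]\le e^{-cN}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main} from Proposition \ref{key}]
We may assume that $\gep\le1/3$. Set $\gd:=\gep/10$ and $a:=(3-6\gd)/q^2$, and let $p$ satisfy \eqref{range}. By \eqref{trivial} and \eqref{kesten}, we have $p\in[1/q,1/d]$ and
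\[
1\le p\mu_d\le 1+\frac{3\log2-\gep}{q^2}+O(d^{-3}).
\]
Since $a\log 2\ge(3\log2-\gep/2)/q^2$ and $a=O(d^{-2})$, it follows that for large $d$
\begin{equation}\label{gap}
\gamma:=a\log2-(1+2a)\log(p\mu_d)>0.
\end{equation}

Let $m:=\lceil aN\rceil$. By Lemma \ref{reroute} and Markov's inequality, the probability that some open $S\in\cS_N$ has $M(S,\go)\ge m$ is at most
\[
2^{-m}\sum_{n\le N+2m}p^n|\cS_n|\le 2^{-m}(p\mu_d)^{N+2m}e^{o(N)}=e^{-\gamma N+o(N)}.
\]
By the Borel--Cantelli lemma, almost surely for all large $N$, $Z_N$ is thus equal to the number $Z'_N$ of open paths $S\in\cS_N$ with $M(S,\go)<m$. On the other hand, independence and Proposition \ref{key} give
\[
\bbE[Z'_N]=p^N\sum_{S\in\cS_N}\bbP[M(S,\go)<m]\le p^N|\cS_N|\,e^{-cN}.
\]
A second use of Markov's inequality and the Borel--Cantelli lemma shows that $\limsup_N Z_N^{1/N}\le e^{-c}p\mu_d$ almost surely. Hence $\mu_d(p)<p\mu_d$.

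Finally, take $\gep=1/3$. Then $2+3\log2-\gep>7/2$, so by \eqref{haraslade} the interval \eqref{range} is non-empty for large $d$. This gives $p_c^{(2)}>p_c$.
\end{proof}

\section{Good spines and the proof of Proposition \ref{key}}\label{sec:strategy}

Let $N_k(S)$ be the number of switches of order $k$ for $S$. When $p=1/q$, the mean number of active switches is
\[
\Lambda(S):=\frac{N_3(S)}{q}+\frac{N_2(S)}{q^2}+\frac{N_1(S)}{q^3}.
\]
Fix $\gd\in(0,1/30]$, and call $S\in\cS_N$ \emph{good} if $\Lambda(S)\ge(3-4\gd)N/q^2$. We show that almost all spines are good, and that for any spine $M$ is unlikely to fall much below $\Lambda$.

\begin{proposition}\label{spines}
For all sufficiently large $d$ there is $c'=c'(\gd,d)>0$ such that, for $N$ large,
\[
\pi_N[S\text{ is not good}]\le e^{-c'N}.
\]
\end{proposition}

\begin{proposition}\label{packing}
Let $d\ge72$ and $p\in[1/q,1/d]$. For every $S\in\cS_N$ and $x>0$,
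\[
\bbP\left[M(S,\go)\le\Big(1-\frac{72}d\Big)\Lambda(S)-x\right]\le \exp\left(-\frac{x^2}{3dN}\right).
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{key} from Propositions \ref{spines} and \ref{packing}]
If $S$ is good and $d\ge216/\gd$, then $(1-72/d)\Lambda(S)\ge(3-5\gd)N/q^2$. Taking $x=\gd N/q^2$, we find that the probability in Proposition \ref{key} is at most $e^{-c'N}+\exp(-\gd^2N/(3dq^4))$ for large $N$.
\end{proof}

\section{Proof of Proposition \ref{packing}}

There are at most $2dN$ switches, so $M=M(S,\go)$ depends on at most $6dN$ edges. Closing an edge deactivates at most one member of a disjoint family, so altering one edge changes $M$ by at most $1$. By \eqref{mcd}, it is enough to prove that
\begin{equation}\label{mean}
\bbE[M]\ge(1-72/d)\,\Lambda(S).
\end{equation}

Fix a switch $Q$ and consider the graph $H:=S\cup Q$. It is a path with one bridge attached, so its degrees are at most $3$ and its only cycle is $Q$. Any other switch $Q'$ therefore has $j\in\{1,2,3\}$ edges outside $H$. Given that $Q$ is active, $Q'$ is active with probability $p^j$.

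Suppose that $Q'$ contains a given vertex $v$ of $Q$. Then $Q'$ is the union of two two-step paths starting from $v$, and either of them determines $Q'$.
\begin{itemize}
\item If $j=1$, one of these two paths has both its edges in $H$. This leaves at most $3\cdot2=6$ choices for $Q'$.
\item If $j\ge2$, one of them has at least one edge in $H$. This leaves at most $3\cdot 2d+2d\cdot3=12d$ choices for $Q'$.
\end{itemize}
Summing over the four vertices of $Q$, we obtain
\[
\bbP\big[\text{another active switch meets }Q\ \big|\ Q\text{ is active}\big]\le4(6p+12dp^2)\le 72/d.
\]
The active switches that meet no other active switch are pairwise vertex-disjoint, so $M$ is at least their number. A switch of order $k$ is active with probability $p^{4-k}\ge q^{k-4}$, and \eqref{mean} follows by summing over $Q$.\qed

\section{Proof of Proposition \ref{spines}}\label{sec:spine}

For $S\in\cS_N$ write $X_n:=S_n-S_{n-1}$. A \emph{contact} is a pair $\{S_i,S_j\}$ with $i\le j-2$ and $S_i\sim S_j$. Let $K$ be the number of contacts, and let
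\[
U:=\big|\{n\in[3,N]:S_n\sim S_{n-3}\}\big|,\qquad
T:=\big|\{n\in[1,N-1]:X_{n+1}=X_n\}\big|
\]
be the numbers of U-turns and of straight steps. Set $D:=K+T$.

\begin{lemma}\label{geometry}
For $d$ and $N$ large in terms of $\gd$, every $S\in\cS_N$ that is not good satisfies
\begin{equation}\label{bad}
qU-12D\le(1-3\gd)N.
\end{equation}
\end{lemma}

\begin{proof}
Each U-turn spans a switch of order $3$, so $N_3(S)\ge U$. Call $n\in[1,N-1]$ \emph{plain} if $X_{n+1}\ne X_n$ and none of $S_{n-1},S_n,S_{n+1}$ belongs to a contact. At least $N-1-6D$ indices are plain.

Let $n$ be plain, and consider the $q-1$ squares containing the edge $\{S_n,S_{n+1}\}$. The only other vertices of $S$ they can contain are $S_{n-1}$ and $S_{n+2}$, each of which lies in at most one of them. So at least $q-3$ of these squares are switches of order $1$. As $X_{n+1}\ne X_n$, one of the $q-1$ squares contains $S_{n-1}$. It does not contain $S_{n+2}$, because $S_{n-1}$ belongs to no contact, and so it is a switch of order $2$. Different values of $n$ give different switches, whence
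\[
q^2\Lambda(S)\ge qU+\Big(1+\frac{q-3}q\Big)(N-1-6D)\ge qU-12D+(2-\gd)N
\]
for large $d$ and $N$. If $S$ is not good, the left-hand side is less than $(3-4\gd)N$.
\end{proof}

It remains to count the paths satisfying \eqref{bad}. We do so by constructing a random path that gives each of them a large probability.

\begin{lemma}\label{count}
If $\log(1+\gd^2)\ge1/q$, then at most $e^2\big(qe^{-\gd^2/q}\big)^N$ paths of $\cS_N$ satisfy \eqref{bad}.
\end{lemma}

\begin{proof}
Set $S_0=0$ and choose $S_1$ uniformly among its $2d$ neighbors. Given $S_0,\dots,S_n$ with $n\ge1$, give each of the $q$ neighbors $x\ne S_{n-1}$ of $S_n$ the weight
\[
\begin{cases}
1+\gd^2&\text{if }x=S_n+X_n\quad\text{(straight step)},\\
1-\gd&\text{if }n\ge2\text{ and }x\sim S_{n-2}\quad\text{(U-turn)},\\
1&\text{otherwise}.
\end{cases}
\]
Choose $S_{n+1}$ among the \emph{unvisited} neighbors with probability proportional to its weight, and stop if there is none. Let $W_n$ be the total weight of the unvisited neighbors. A given $S\in\cS_N$ is produced in the first $N$ steps with probability
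\[
\nu(S)=\frac1{2d}\,(1-\gd)^U(1+\gd^2)^T\prod_{n=1}^{N-1}\frac1{W_n},
\]
and these probabilities add up to at most $1$.

Let $b_n:=1$ if $n\ge2$ and $X_n\ne X_{n-1}$, and $b_n:=0$ otherwise. Let $k_n$ be the number of $i\le n-2$ with $S_i\sim S_n$. Of the $q$ weighted neighbors of $S_n$, exactly one is of the first kind and exactly $b_n$ are of the second. Moreover $k_n$ of the $q$ have been visited, and every weight exceeds $1/2$. Thus
\[
W_n\le q+\gd^2-\gd b_n-\frac{k_n}2\le q\exp\left(\frac{\gd^2-\gd b_n-k_n/2}{q}\right).
\]
We have $\sum_{n=1}^{N-1}b_n\ge N-2-T$ and $\sum_{n=1}^{N-1}k_n\ge K-q$. Set $\lambda:=\gd+\gd^2$, so that $\log(1-\gd)\ge-\lambda$ and $12\lambda\le1/2$. Using also $\log(1+\gd^2)\ge1/q$, we get
\begin{align*}
\log\big(q^N\nu(S)\big)
&\ge-2-\lambda U+\frac{T+\gd(N-T)-\gd^2N+K/2}{q}\\
&\ge-2+\frac{(\gd-\gd^2)N-\lambda(qU-12D)}{q}.
\end{align*}
Here the constant $-2$ is a lower bound for the boundary terms $\log(q/2d)-2\gd/q-1/2$, and the second line uses $(1-\gd)T+K/2\ge D/2\ge12\lambda D$.

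Since $\lambda(1-3\gd)\le\gd-2\gd^2$, every path satisfying \eqref{bad} has
\[
\nu(S)\ge e^{-2}q^{-N}e^{\gd^2N/q}.
\]
The number of such paths is at most the inverse of this bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{spines} from Lemmata \ref{geometry} and \ref{count}]
For large $d$ and $N$, the two lemmata show that at most $e^2(qe^{-\gd^2/q})^N$ paths are not good. Now $qe^{-\gd^2/q}=q-\gd^2+O(d^{-1})$, whereas $\mu_d=q+O(d^{-1})$ by \eqref{kesten}. Hence $qe^{-\gd^2/q}<\mu_d$ for large $d$, and the claim follows because $|\cS_N|^{1/N}\to\mu_d$.
\end{proof}

\end{document}
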